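\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.00in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LN}{\textup{(LN)}}
\newcommand{\NL}{\textup{(NL)}}

\title{The Range of Navarro's Nonvanishing Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $A$ acts coprimely on a finite group $G$. Navarro asked whether the invariant irreducible characters with no zero on $C_G(A)$ are exactly those whose Glauberman--Isaacs correspondent is linear. Hou refuted one implication and proved the other for nilpotent $G$. We show that the second implication fails for every nontrivial $A$, and we determine the operator groups for which each implication holds in several standard classes of groups. The equivalence holds for all $A$ when $G$ is nilpotent of class at most $3$. It holds for all groups of class at most $4$ exactly when $|A|$ is a prime power or twice a prime power, for all abelian-by-nilpotent groups exactly when $|A|$ is a prime power, for all supersolvable groups exactly when $|A|\le2$, and for all metanilpotent groups only when $A=1$.
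\end{abstract}

\maketitle

\section{Introduction}
All groups acting or acted on in this paper are finite. Suppose that $A$ acts coprimely on $G$, put
\[
 C=C_G(A),
\]
and denote by $\Irr_A(G)$ the set of $A$-invariant irreducible characters of $G$. We write
\[
 \Irr_A(G)\longrightarrow\Irr(C),\qquad \chi\longmapsto\chi^*,
\]
for the Glauberman--Isaacs bijection \cite{Glauberman1968,Isaacs1973}. Problem~6.3 of Navarro's survey \cite{Navarro2023} asks whether every $\chi\in\Irr_A(G)$ satisfies the two implications
\begin{align}
 \chi^*(1)=1&\quad\Longrightarrow\quad\chi\text{ has no zero on }C,\tag{LN}\\
 \chi\text{ has no zero on }C&\quad\Longrightarrow\quad\chi^*(1)=1.\tag{NL}
\end{align}
Its counting form, Kourovka Problem~21.100 \cite{Kourovka}, asks whether the set
\[
 \mathcal N_A(G)=\{\chi\in\Irr_A(G)\mid \chi\text{ has no zero on }C\}
\]
has $|C:C'|$ elements.

For $A=1$, implication \NL{} is Burnside's theorem on zeros of characters. Isaacs \cite[Section~7]{Isaacs2022} proved \LN{} when $|A|$ is a prime power. Recently Hou \cite{Hou2026} disproved \LN{}: for each prime $p$ there is a counterexample in which $G$ is a $p$-group and $A$ is a suitable cyclic group whose order is a product of two odd primes. Hou also proved \NL{}, and with it the bound $|\mathcal N_A(G)|\le|C:C'|$, for nilpotent $G$. This left open whether \NL{} holds in general, and for which $A$ and $G$ implication \LN{} can fail.

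We show that \NL{} is false for every nontrivial $A$, and that \LN{} is false for every $A$ whose order is not a prime power. More precisely, Table~\ref{tab:main} gives, for each class of groups listed, the necessary and sufficient condition on $A$ for each implication to hold in all coprime actions of $A$ on groups of that class. This is Theorem~\ref{thm:main}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
Class of groups $G$ & \LN{} & \NL{}\\ \hline
nilpotent of class $\le3$ & all $A$ & all $A$\\
nilpotent of class $\le4$ & $|A|=q^k$ or $2q^k$ & all $A$\\
nilpotent of class $\le5$; nilpotent; & & \\
\qquad metabelian; abelian-by-nilpotent & $|A|=q^k$ & all $A$\\
supersolvable & $|A|=q^k$ & $|A|\le2$\\
metanilpotent; derived length $\le3$; & & \\
\qquad solvable; all finite groups & $|A|=q^k$ & $A=1$
\end{tabular}
\medskip
\caption{Here $q$ is any prime and $k\ge0$.}\label{tab:main}
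\end{table}

Our counterexamples to \LN{} have the same shape as Hou's, being built from an invariant function on a vector space that takes all values equally often. The new point is that such a function exists whenever $|A|$ is not a prime power, and can be chosen to be a polynomial of degree $3$ or $4$. The counterexamples to \NL{} come from a different construction, based on Heisenberg groups, in which nonvanishing is certified by counting solutions of an equation modulo $p$. On the positive side, we express character values in groups of small class as exponential sums, and we extend Hou's descent argument beyond nilpotent groups.

The same table governs the inequalities $|\mathcal N_A(G)|\ge|C:C'|$ and $|\mathcal N_A(G)|\le|C:C'|$. For each fixed $A\ne1$, the ratio $|\mathcal N_A(G)|/|C:C'|$ is unbounded. There is a similar consequence for Navarro's question on Carter subgroups \cite[Problem~6.7]{Navarro2023}. Hou showed that a solvable group with Carter subgroup $L$ can have fewer than $|L:L'|$ irreducible characters with no zero on $L$. We show that it can also have more, by an arbitrarily large factor.

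The counterexamples are in Section~2, and their consequences for counting and for Carter subgroups are in Section~3. Section~4 contains the positive results and completes the classification.

\section{Counterexamples to the two implications}
We use the following properties of the correspondence. Here $\chi\in\Irr_A(G)$, and $\chi^*=\chi$ if $A$ acts trivially.
\begin{enumerate}
\item[(G1)] If $N\lhd G$ is $A$-invariant and $\theta\in\Irr_A(N)$, then $\chi$ lies over $\theta$ if and only if $\chi^*$ lies over $\theta^*$. See \cite{Wolf1979}, \cite[Theorem~13.29]{Isaacs1976} and \cite[Lemma~7.2]{Isaacs2022}.
\item[(G2)] Let $H\le G$ be $A$-invariant and let $\psi\in\Irr_A(H)$. If $\psi^G=\chi$, then $(\psi^*)^C=\chi^*$. If $\chi_H=\psi$, then $(\chi^*)_{C\cap H}=\psi^*$. See \cite[Theorem~A]{IsaacsNavarro1991}.
\item[(G3)] If $A$ is a $q$-group, then $\chi_C=e\chi^*+q\Delta$, where $q\nmid e$ and $\Delta$ is a character or zero. See \cite[Theorem~13.1]{Isaacs1976}.
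\end{enumerate}
We also use freely that, under coprime action, the fixed points in a quotient are the images of fixed points. When a prime $p$ is fixed, $\varepsilon$ denotes a primitive complex $p$th root of unity.

\subsection{A linear correspondent and a zero}

\begin{theorem}\label{thm:LNfalse}
Suppose that $|A|$ is not a prime power, and let $p$ be any prime not dividing $|A|$. Put $d=4$ if $|A|$ is twice a prime power, and $d=3$ otherwise. Then $A$ acts on a metabelian $p$-group $G$ of class at most $d+1$ in such a way that $C$ is abelian and some $\chi\in\Irr_A(G)$ has a zero on $C$. In particular, \LN{} fails and $|\mathcal N_A(G)|<|C:C'|$.
\end{theorem}

The main step is the construction of a polynomial.

\begin{lemma}\label{lem:polynomial}
With $A,p,d$ as above, there are a finite $\F_pA$-module $V$ with $C_V(A)=0$ and an $A$-invariant polynomial function $c\colon V\to\F_p$ of degree at most $d$ such that
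\[
 \sum_{v\in V}\varepsilon^{c(v)}=0.
\]
\end{lemma}

\begin{proof}
The indices of the nontrivial Sylow subgroups of $A$ have greatest common divisor $1$. They are all at least $2$, and at least $3$ if $d=3$. Choose an integer $T$ such that both $T-1$ and $T$ are sums of such indices. We obtain transitive $A$-sets $\Delta_1,\dots,\Delta_m$, whose sizes $n_i$ are among these indices, and labels $t_i\in\F_p$ such that
\begin{equation}\label{eq:labels}
 \sum_{t_i=0}n_i=T-1,\qquad \sum_{t_i=t}n_i=T\quad(t\in\F_p^\times).
\end{equation}

Let $X_i$ be the module of vectors in $\F_p^{\Delta_i}$ with coordinate sum $0$. Since $p\nmid n_i$, we have $C_{X_i}(A)=0$. To $x\in X_i$ attach the column vector
\[
 y=x+n_i^{-1}(1,\dots,1)^{\mathsf T},
\]
whose coordinate sum is $1$, and call $x$ a \emph{vertex} if $y$ is a standard basis vector. The $n_i$ vertices are nonzero, span $X_i$, and form one $A$-orbit. Fix distinct $\delta_1,\delta_2\in\Delta_i$ and define
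\[
 h_i(x)=1-\frac{n_i^2}{|A|}\sum_{a\in A}y_{a\delta_1}y_{a\delta_2},
 \qquad
 M_i(x)=yy^{\mathsf T}-\diag(y).
\]
The quadratic function $h_i$ is $A$-invariant, and takes the value $0$ at $0$ and $1$ at each vertex. The quadratic map $M_i$ is $A$-equivariant, where $A$ permutes the rows and columns of a matrix simultaneously.

We claim that if $n_i\ge3$, then $M_i(x)$ is fixed by $A$ if and only if $x$ is zero or a vertex. Indeed, $M_i(0)$ is fixed, and $M_i$ vanishes at the vertices. Conversely, suppose that $x\ne0$ and $M_i(x)$ is fixed. Some $y'$ in the $A$-orbit of $y$ differs from $y$, and
\[
 yy^{\mathsf T}-y'y'^{\mathsf T}=\diag(y-y').
\]
The left side has rank at most $2$, and $y-y'$ has coordinate sum $0$. So the support of $y-y'$ is a pair $\{\delta,\delta'\}$. For $\gamma$ outside this pair, the $(\delta,\gamma)$ entry gives $y_\gamma(y_\delta-y'_\delta)=0$, whence $y_\gamma=0$. If $y_\delta y_{\delta'}\ne0$, then $\{\delta,\delta'\}$ is the only pair indexing a nonzero off-diagonal entry of $M_i(x)$. This pair is then $A$-invariant, which contradicts $n_i\ge3$. Thus $x$ is a vertex, as claimed.

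Let $X=\bigoplus_iX_i$, and let $S\subseteq X$ consist of $0$ and the vertices of the individual summands. We construct an $\F_pA$-module $Y$ and an equivariant polynomial map $F\colon X\to Y$ of degree at most $d-1$ such that
\begin{equation}\label{eq:cut}
 F(x)\in C_Y(A)\quad\Longleftrightarrow\quad x\in S.
\end{equation}
If $d=3$, take the components of $F(x)$ to be
\[
 M_i(x_i)\quad\text{and}\quad x_i\otimes x_j\quad(i<j).
\]
These are fixed when $x\in S$. If they are all fixed, then each $x_i$ is zero or a vertex. If $x_i$ and $x_j$ were both vertices, the fixed tensor $x_i\otimes x_j$ would make the line through $x_i$ invariant. This is impossible, since the orbit of $x_i$ spans a space of dimension $n_i-1\ge2$. Hence $x\in S$.

If $d=4$, take instead the components
\[
 M_i(x_i),\qquad (h_i(x_i)-1)x_i,\qquad h_i(x_i)x_j\quad(i\ne j).
\]
Those of the last two kinds lie in modules without nonzero fixed points, and they vanish on $S$. Suppose that all components are fixed. A nonzero $x_i$ is a vertex: this follows from the claim if $n_i\ge3$, and from $1=h_i(x_i)=1-4y_{\delta_1}y_{\delta_2}$ if $n_i=2$, in which case $p$ is odd. The components of the third kind then give $x_j=0$ for $j\ne i$. This proves \eqref{eq:cut}.

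Write $Y=C_Y(A)\oplus Y_0$ with $Y_0=[Y,A]$, and let $F_0$ be the $Y_0$-component of $F$. Put
\[
 V=X\oplus\operatorname{Hom}(Y_0,\F_p),\qquad
 c(x,\eta)=\eta(F_0(x))+\sum_it_ih_i(x_i).
\]
Then $C_V(A)=0$, and $c$ is invariant of degree at most $d$. Summing first over $\eta$, and using \eqref{eq:cut} and \eqref{eq:labels}, we get
\[
 \sum_{v\in V}\varepsilon^{c(v)}
 =|Y_0|\Bigl(1+\sum_in_i\varepsilon^{t_i}\Bigr)
 =|Y_0|\,T\sum_{t\in\F_p}\varepsilon^t=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LNfalse}]
We follow the construction in \cite[Theorem~2.1]{Hou2026}, with polynomials in place of arbitrary functions. Take $V$ and $c$ from Lemma~\ref{lem:polynomial}. Let $B$ be the additive group of polynomial functions $V\to\F_p$ of degree at most $d$, and form $G=B\rtimes V$ with $V$ acting by translation. Commutation with $V$ lowers degrees, so $G$ is metabelian of class at most $d+1$. The group $A$ acts on $G$, and $C=C_B(A)$ is an abelian group containing $c$.

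The linear character $\lambda(f)=\varepsilon^{f(0)}$ of $B$ is $A$-invariant. Its conjugates $f\mapsto\varepsilon^{f(v)}$, for $v\in V$, are distinct because $B$ contains the linear forms. Therefore $\chi=\lambda^G\in\Irr_A(G)$, and $\chi(c)=\sum_v\varepsilon^{c(v)}=0$. Finally, $|\Irr_A(G)|=|\Irr(C)|=|C:C'|$.
\end{proof}

\subsection{A nonlinear correspondent and no zero}

\begin{theorem}\label{thm:NLfalse}
Every group $A\ne1$ acts coprimely on a metanilpotent group $G$ of odd order and derived length at most $3$ for which some $\chi\in\mathcal N_A(G)$ has a nonlinear correspondent. If $|A|\ge3$, then $G$ can be taken supersolvable and of order coprime to any given positive integer.
\end{theorem}

We first reduce the theorem to a count of zeros. If $A$ acts on a group $K$, $a\in A$, and $u\colon K\to\F_p$ is a function, write
\[
 z_a(u)=|\{k\in C_K(a)\mid u(k)=0\}|.
\]
In particular, $z_1(u)$ is the number of all zeros of $u$.

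\begin{proposition}\label{prop:heisenberg}
Let $A$ act coprimely on an abelian group $K$ with $C_K(A)=1$, and let $p$ be a prime not dividing $|A||K|$. Let $W$ be an $\F_p$-space of functions $K\to\F_p$ that is stable under translations and under $A$. Assume that
\begin{enumerate}
\item[(a)] $u(1)\ne0$ for some $u\in C_W(A)$;
\item[(b)] $p\nmid z_1(u)$ for every $u\in C_W(A)$.
\end{enumerate}
Then $A$ acts on a group $G=P\rtimes(K\times K)$, where $P$ is a $p$-group of class $2$ containing $C$, and there is $\chi\in\mathcal N_A(G)$ with $\chi^*(1)=p$.

Moreover, $\chi$ has an extension $\widehat\chi$ to $G\rtimes A$ with the following property. If $a\in A$ and $p\nmid z_a(u)$ for every $u\in C_W(A)$, then $\widehat\chi$ has no zero on $Ca$.
\end{proposition}

\begin{proof}
Let $E=\F_p^3$ be the Heisenberg group, with multiplication
\[
 (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
It has an irreducible character $\eta$ with $\eta(0,0,z)=p\varepsilon^z$ that vanishes on all other elements. Let $P$ be the group, under pointwise multiplication, of the functions $K\times K\to E$ of the form
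\[
 (k,l)\longmapsto\bigl(u(k),v(l),s(k,l)\bigr),
\]
where $u,v\in W$ and $s\colon K\times K\to\F_p$ is arbitrary. The group $(K\times K)\rtimes A$ acts on the set $K\times K$, and hence on $P$. Put $G=P\rtimes(K\times K)$. Since $C_K(A)=1$, we have $C=C_P(A)$, which consists of the functions with $u,v,s$ all $A$-invariant.

By (a), evaluation at $(1,1)$ maps $C$ onto $E$. So $\theta(f)=\eta(f(1,1))$ defines a character $\theta\in\Irr_A(P)$ whose restriction to $C$ is irreducible. Its conjugates $f\mapsto\eta(f(k,l))$ are distinct, as one sees by taking $u=v=0$. Hence $\chi=\theta^G\in\Irr_A(G)$. Both parts of (G2) together give $\chi^*=\theta^*=\theta_C$, which has degree $p$.

Extend $\theta$ to $PA$ by $\widehat\theta(fa)=\theta(f)$, and let $\widehat\chi$ be the character of $G\rtimes A$ induced from $\widehat\theta$. It extends $\chi$. Let $c\in C$ have components $u,v,s$, and let $a\in A$. An element of $K\times K$ conjugates $ca$ into $PA$ exactly when it commutes with $a$. Therefore
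\[
 \widehat\chi(ca)=\sum_{k,l\in C_K(a)}\eta(c(k,l))
 =p\sum_{\substack{k,l\in C_K(a)\\ u(k)=v(l)=0}}\varepsilon^{s(k,l)}.
\]
The last sum is congruent to $z_a(u)z_a(v)$ modulo $1-\varepsilon$, so it is nonzero if $p\nmid z_a(u)z_a(v)$. This proves the final assertion, and the case $a=1$ shows that $\chi\in\mathcal N_A(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NLfalse} for $|A|\ge3$]
Let $n=|A|$, let $e$ be the given integer, and use Dirichlet's theorem to choose a prime $p\equiv-1\pmod{4ne}$. Then $p>n$, and both $p$ and $m=(p-1)/2$ are coprime to $2ne$. Let $S\le\F_p^\times$ be the group of squares, of order $m$. The group $A$ acts on $S^n$ by permuting the coordinates regularly. Since $(m,n)=1$,
\[
 S^n=K\times D,\qquad K=\Bigl\{k\in S^n\Bigm|\prod_ik_i=1\Bigr\},
\]
where $D=C_{S^n}(A)$ is the diagonal. Thus $C_K(A)=1$. Let $W$ be the span of the coordinate functions $k\mapsto k_i$ on $K$. It is stable under translations and under $A$, and averaging shows that $C_W(A)$ is spanned by
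\[
 \sigma(k)=k_1+\dots+k_n.
\]
We have $\sigma(1)=n\ne0$, and $z_a(0)=|C_K(a)|$ is prime to $p$ for all $a\in A$.

Let $a\in A$ and $r=|A:\langle a\rangle|$. On $C_{S^n}(a)=C_K(a)\times D\cong S^r$, the sum of the $n$ coordinates equals $(n/r)(s_1+\dots+s_r)$. Its set of zeros is stable under $D$, so $m\,z_a(\sigma)$ is the number of solutions of $s_1+\dots+s_r=0$ in $S^r$. We count these modulo $p$ by the method of Chevalley and Warning. The sum $\sum_{s\in S}s^j$ is $m$ if $m\mid j$, and is $0$ otherwise. Also $\binom{2m}{m}\equiv(-1)^m=-1\pmod p$. Hence, in $\F_p$,
\begin{equation}\label{eq:count}
\begin{split}
 m\,z_a(\sigma)&=\sum_{s\in S^r}\bigl(1-(s_1+\dots+s_r)^{2m}\bigr)\\
 &=m^r\Bigl(1-r+\binom r2\Bigr)=m^r\,\frac{(r-1)(r-2)}2.
\end{split}
\end{equation}
This is nonzero whenever $r\ge3$, and in particular when $a=1$.

Proposition~\ref{prop:heisenberg} now applies. The resulting group $G$ has order coprime to $2ne$. Since $K\times K$ is abelian of exponent dividing $p-1$, all its irreducible modules over $\F_p$ have dimension $1$. So $G$ is supersolvable.
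\end{proof}

For $|A|=2$ the count \eqref{eq:count} is zero, and Theorem~\ref{thm:supersolvable} will show that no supersolvable example exists. We use a nonsplit torus instead. We need the Lang--Weil estimate \cite{LangWeil1954}: an absolutely irreducible curve of bounded degree in affine $3$-space, defined over $\F_p$, has $p+O(\sqrt p)$ rational points, with a uniform constant. We also use Ostrowski's classical observation that the Newton polygon of a product of Laurent polynomials is the Minkowski sum of the Newton polygons of the factors.

\begin{proof}[Proof of Theorem~\ref{thm:NLfalse} for $|A|=2$]
Let $p\equiv1\pmod3$ be a large prime. Let $T\le\F_{p^3}^\times$ be the group of elements of norm $1$, which is cyclic of odd order $p^2+p+1$. Put
\[
 K=\{x^{p-1}\mid x\in T\},
\]
a subgroup of index $3$ in $T$, and let $A$ act on $K$ by inversion. Let $W$ consist of the functions $k\mapsto\Tr(wk+w'k^{-1})$ with $w,w'\in\F_{p^3}$, where $\Tr$ is the trace to $\F_p$. Then $W$ is stable under translations and under $A$, and $C_W(A)$ consists of the functions
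\[
 u_w(k)=\Tr\bigl(w(k+k^{-1})\bigr).
\]
Condition (a) of Proposition~\ref{prop:heisenberg} holds, and $p\nmid z_1(u_0)=|K|$. It remains to prove that $0<z_1(u_w)<p$ for $w\ne0$.

Identify $\F_{p^3}$ with the $\F_p$-points of affine $3$-space by choosing a basis. The maps $x_i=x^{p^i}$, for $i\in\Z/3\Z$, become independent linear forms with coefficients in $\overline{\F}_p$, and the Frobenius automorphism of the coefficients sends $x_i$ to $x_{i+1}$. The set $T$ consists of the rational points of the surface $x_0x_1x_2=1$. The coordinate ring of this surface over $\overline{\F}_p$ is the Laurent polynomial ring with exponent lattice $\Z^3/\Z(1,1,1)$. Put
\[
 X_i=x_{i+1}/x_i,\qquad \Phi=\sum_iw^{p^i}(X_i+X_i^{-1}).
\]
Then $\Phi$ is fixed by Frobenius, and $\Phi(x)=u_w(x^{p-1})$ for $x\in T$. Thus $3z_1(u_w)$ is the number of rational points of the curve $\Phi=0$ on the surface. This curve is defined in affine $3$-space by two cubic equations.

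In the basis given by the exponents of $x_0$ and $x_1$, the monomials $X_i$ have exponents
\[
 \alpha_0=(-1,1),\qquad\alpha_1=(-1,-2),\qquad\alpha_2=(2,1).
\]
The Newton polygon of $\Phi$ is the hexagon with vertices $\pm\alpha_i$. Its six edge vectors are again the $\pm\alpha_i$, and they are primitive. Hence each of them is an edge vector of exactly one irreducible factor of $\Phi$, where a segment is regarded as having two opposite edge vectors. The irreducible factors therefore partition the six vectors into subsets with sum zero. Such a subset is either a union of pairs $\{\alpha_i,-\alpha_i\}$ or one of the triples $\pm\{\alpha_0,\alpha_1,\alpha_2\}$. Frobenius permutes the factors up to units, so the partition is invariant under $\alpha_i\mapsto\alpha_{i+1}$. It consequently consists of a single set, of the two triples, or of the three pairs.

In the last case $\Phi$ is a unit times
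\[
 \prod_i(1+\beta_iX_i)=1+\beta_0\beta_1\beta_2+\sum_i\bigl(\beta_iX_i+\beta_{i+1}\beta_{i+2}X_i^{-1}\bigr)
\]
for some nonzero $\beta_i$. The two Newton polygons coincide, so the unit is a constant. Comparing coefficients gives $\beta_0\beta_1\beta_2=-1$ and $\beta_i=\beta_{i+1}\beta_{i+2}$. Then $\beta_i^2=-1$ for all $i$, and so $1=(\beta_0\beta_1\beta_2)^2=-1$, a contradiction.

In the other two cases Frobenius fixes each factor up to a unit. Thus the curve has $j\in\{1,2\}$ absolutely irreducible components, all defined over $\F_p$. By B\'ezout's theorem their degrees are bounded, as is the number of points in which two of them meet. The Lang--Weil estimate gives
\[
 z_1(u_w)=\frac{jp}{3}+O(\sqrt p),
\]
uniformly in $w\ne0$. For large $p$ this lies strictly between $0$ and $p$.
\end{proof}

\section{Counting and Carter subgroups}
Write
\[
 \rho_A(G)=\frac{|\mathcal N_A(G)|}{|C:C'|}.
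\]
As in \cite[Section~3]{Hou2026}, we use that $\rho_A(G^j)=\rho_A(G)^j$ for the diagonal action on a direct power.

\begin{corollary}\label{cor:ratio}
Fix a group $A\ne1$. Then $\rho_A(G)$ is unbounded as $G$ ranges over metanilpotent groups of derived length at most $3$ with a coprime action of $A$. If $|A|\ge3$, it is unbounded on supersolvable groups. If $|A|$ is not a prime power, it also takes arbitrarily small values on metabelian $p$-groups of class at most $5$, for each prime $p\nmid|A|$.
\end{corollary}

\begin{proof}
The last statement follows from Theorem~\ref{thm:LNfalse} by taking direct powers. For the others, it suffices to find one group of the required kind with $\rho_A(G)>1$.

Let $B$ be a Sylow subgroup of $A$ of largest order, so that $|B|\ge3$ if $|A|\ge3$. Apply Theorem~\ref{thm:NLfalse} to $B$, obtaining a group $G_0$ of order coprime to $|A|$. Since \LN{} holds for $B$ (see Proposition~\ref{prop:qgroup}) while \NL{} fails, we have $\rho_B(G_0)>1$. Put
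\[
 G=\{f\colon A\to G_0\mid f(xb)=f(x)^b\text{ for all }x\in A,\ b\in B\},
 \qquad f^a(x)=f(ax).
\]
Then $G\cong G_0^{|A:B|}$, and $C$ consists of the constant functions with value in $C_{G_0}(B)$. The group $A$ permutes the direct factors transitively, and $B$ is the stabilizer of one of them. So the members of $\Irr_A(G)$ are the characters
\[
 f\longmapsto\prod_{xB\in A/B}\varphi(f(x)),\qquad\varphi\in\Irr_B(G_0).
\]
On the constant function with value $c$, this character takes the value $\varphi(c)^{|A:B|}$. Hence $\rho_A(G)=\rho_B(G_0)>1$.
\end{proof}

\begin{corollary}\label{cor:carter}
For every real number $R$, there is a solvable group $\Gamma$ of odd order with a Carter subgroup $L$ such that more than $R\,|L:L'|$ irreducible characters of $\Gamma$ have no zero on $L$.
\end{corollary}

\begin{proof}
By taking direct powers, we may assume that $R=1$. Let $A=C_3\times C_3$, and take $G$, $\chi$ and $\widehat\chi$ from the proof of Theorem~\ref{thm:NLfalse}. Put $\Gamma=G\rtimes A$ and $L=C\times A$. Then $L$ is nilpotent, because $C$ is a $p$-group, and $N_\Gamma(L)\le N_\Gamma(A)=L$. So $L$ is a Carter subgroup.

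Let $\varphi\in\Irr_A(G)$ have a linear correspondent. By coprimality and Gallagher's theorem, $\varphi$ has nine extensions $\widehat\varphi$ to $\Gamma$; see \cite[Corollaries~6.17 and~6.28]{Isaacs1976}. Let $c\in C$ and $a\in A$. Since $a$ is a $3$-element commuting with $c$, (G3) gives
\[
 \widehat\varphi(ca)\equiv\varphi(c)\equiv e\varphi^*(c)\not\equiv0
\]
modulo any maximal ideal containing $3$ in the ring of algebraic integers. This yields $9|C:C'|=|L:L'|$ characters with no zero on $L$.

Every cyclic subgroup of $A$ has index at least $3$. By \eqref{eq:count} and Proposition~\ref{prop:heisenberg}, $\widehat\chi$ has no zero on $L$. It is not among the characters just counted, because $\chi^*$ is nonlinear.
\end{proof}

The head characters of a solvable group are in bijection with the linear characters of a Carter subgroup \cite[Theorem~A]{Isaacs2022}. Thus an irreducible character with no zero on a Carter subgroup need not be a head character.

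\section{Groups for which the implications hold}

\subsection{Operator groups of prime power order}
We recall the known case of \LN{}; see \cite[Section~7]{Isaacs2022}.

\begin{proposition}\label{prop:qgroup}
If $A$ is a $q$-group, then \LN{} holds for every $G$.
\end{proposition}

\begin{proof}
Suppose that $\chi^*$ is linear and $\chi(c)=0$ with $c\in C$. By (G3), $e/q=-\Delta(c)\overline{\chi^*(c)}$ is an algebraic integer, although $q\nmid e$.
\end{proof}

\subsection{Nilpotent groups of small class}
Let $U$ be an abelian group, written additively, and let $Q$ be a function on $U$ whose values are roots of unity. Put
\[
 (\partial_uQ)(v)=Q(u+v)/Q(v).
\]
We say that $Q$ has \emph{degree at most $j$} if all $(j+1)$-fold differences $\partial_{u_0}\cdots\partial_{u_j}Q$ are identically $1$. In that case each $j$-fold difference is a constant, and this constant is multiplicative in each of its $j$ parameters.

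\begin{lemma}\label{lem:gauss}
Let $A$ act coprimely on $U$ with $C_U(A)=0$. If $Q$ is $A$-invariant of degree at most $2$ and $Q(0)=1$, then $\bigl|\sum_{u\in U}Q(u)\bigr|^2$ is a positive integer dividing $|U|^2$.
\end{lemma}

\begin{proof}
The function $\beta(u,v)=Q(u+v)/(Q(u)Q(v))$ is multiplicative in each variable. Let $U_0$ be its radical. Then
\[
 \Bigl|\sum_{u}Q(u)\Bigr|^2=\sum_{u}Q(u)\sum_{v}\beta(u,v)=|U|\sum_{u\in U_0}Q(u).
\]
On $U_0$, the function $Q$ is an $A$-invariant linear character. It is trivial, since $U_0=[U_0,A]$. So the right side is $|U||U_0|$.
\end{proof}

\begin{lemma}\label{lem:expsum}
Let $G$ be nilpotent of class at most $j+1$, where $j\le3$. Let $\chi\in\Irr_A(G)$ have a linear correspondent, and let $c\in C$. Then there are an $A$-invariant abelian section $U$ of $G$ with $C_U(A)=0$, and an $A$-invariant function $Q$ on $U$ of degree at most $j$ with $Q(0)=1$, such that $\chi(c)$ is a nonzero multiple of $\sum_{u\in U}Q(u)$.
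\end{lemma}

\begin{proof}
Let $N\lhd G$ be $A$-invariant. Since $\chi^*$ is linear, (G1) shows that $\chi_N$ has exactly one $A$-invariant irreducible constituent, and that this constituent has a linear correspondent. By uniqueness it is fixed by $C$. Let $\theta$ and $\mu$ be these constituents for $M=\langle c\rangle G'$ and for $\gamma_3=[G',G]$, respectively. The same reasoning applied to $\theta$ shows that $\theta$ lies over $\mu$.

As $[\gamma_3,G']=1$, the character $\mu$ is linear and $M$-invariant. Therefore
\[
 M'\le\gamma_3\le R:=Z(\theta).
\]
Write $\theta_R=\theta(1)\nu$. Since $M/R$ is abelian, $\theta$ vanishes outside $R$ and is the only irreducible character of $M$ over $\nu$; see \cite[Corollary~2.30 and Theorem~2.31]{Isaacs1976}. Both $R$ and $\nu$ are invariant under $A$, $C$ and $M$. By (G1), the linear character $\theta^*$ is the only irreducible character of $C\cap M$ over $\nu^*$. Frobenius reciprocity now gives $(\nu^*)^{C\cap M}=\theta^*$. Hence $C\cap M=C\cap R$, and so $c\in R$.

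The subgroup $Y=R\cap G'$ lies between $\gamma_3$ and $G'$, so it is normal in $G$. Hence
\[
 H=\{g\in G\mid c^g\in R\}=\{g\in G\mid[c,g]\in Y\}
\]
is an $A$-invariant subgroup, and it contains $G'C$. For $g\in H$, put $Q(g)=\nu(c^g)/\nu(c)$. By Clifford's theorem,
\[
 \chi(c)=\frac{\chi(1)}{\theta(1)|G|}\sum_{g\in G}\theta(c^g)
 =\frac{\chi(1)\nu(c)}{|G|}\sum_{g\in H}Q(g).
\]
The function $Q$ is $A$-invariant. It is constant on the cosets of $G'C$, because this subgroup fixes $\nu$. So $Q$ is a function on the abelian group $U=H/G'C$, on which $A$ has no nontrivial fixed point.

Finally, for $g,h\in H$ and $y\in Y$ we have
\[
 \frac{Q(hg)}{Q(g)}=\nu([c,h]^g),\qquad
 \frac{\nu(y^{hg})}{\nu(y^g)}=\nu([y,h]^g).
\]
Thus a $(j+1)$-fold difference of $Q$ has the form $g\mapsto\nu([c,h_0,\dots,h_j]^g)$. This commutator has weight $j+2$, so it is trivial.
\end{proof}

\begin{theorem}\label{thm:smallclass}
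Implication \LN{} holds if $G$ is nilpotent of class at most $3$. It also holds if $G$ is nilpotent of class at most $4$ and $|A|$ is twice a prime power.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:gauss} and~\ref{lem:expsum}. For the second, Proposition~\ref{prop:qgroup} allows us to assume that $|A|=2q^k$ with $q$ odd and $k\ge1$. Take $U$ and $Q$ from Lemma~\ref{lem:expsum}, so that $Q$ has degree at most $3$. Let $A_q$ be the Sylow $q$-subgroup of $A$, which is normal, and put $U_1=C_U(A_q)$.

The involution of $A/A_q$ has no nonzero fixed point on $U_1$, so it acts as $-1$. Thus $Q(-u)=Q(u)$ on $U_1$. The constants $t(u_1,u_2,u_3)=\partial_{u_1}\partial_{u_2}\partial_{u_3}Q$, for $u_i\in U_1$, therefore satisfy
\[
 t(u_1,u_2,u_3)=t(-u_1,-u_2,-u_3)=t(u_1,u_2,u_3)^{-1}.
\]
Since $|U_1|$ is odd, $t=1$. So $Q$ has degree at most $2$ on $U_1$. By Lemma~\ref{lem:gauss}, the sum $s=\sum_{u\in U_1}Q(u)$ has $|s|^2$ an integer prime to $q$. In particular, $s/q$ is not an algebraic integer. But $Q$ is constant on $A_q$-orbits, so $\sum_{u\in U}Q(u)\equiv s\pmod q$. Hence this sum is nonzero.
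\end{proof}

\subsection{Abelian-by-nilpotent and supersolvable groups}
The nilpotent case of the next lemma is a variant of \cite[Lemma~4.4]{Hou2026}.

\begin{lemma}\label{lem:avoid}
Assume that $G$ is nilpotent, or that $G$ is supersolvable and $|A|=2$. If $L\le G$ is $A$-invariant and $C\nleq L$, then some element of $C$ has no $G$-conjugate in $L$.
\end{lemma}

\begin{proof}
Use induction on $|G|$, and let $Z$ be minimal among the nontrivial $A$-invariant normal subgroups of $G$. If $C\nleq LZ$, apply the inductive hypothesis to $LZ/Z$ in $G/Z$. Otherwise $C=C_{LZ}(A)=C_L(A)C_Z(A)$, and therefore $C_Z(A)\nleq L$. If $G$ is nilpotent, then $Z$ is central, and any element of $C_Z(A)\setminus L$ will do.

Suppose that $G$ is supersolvable and $A=\langle a\rangle$ has order $2$, so that $|G|$ is odd. Choose a normal subgroup $\langle z\rangle\le Z$ of $G$ of prime order $p$. If $Z=\langle z\rangle$, then $z\in C$ and $Z\cap L=1$, so $z$ is the required element. Otherwise $Z=\langle z\rangle\times\langle z^a\rangle$, and $C_Z(A)$ is generated by $c=zz^a\notin L$. Any conjugate of $c$ has the form $z^i(z^a)^j$, where $i$ and $j$ have odd order in $\F_p^\times$. In particular $i+j\ne0$. If this conjugate lay in $L$, so would its product with its image under $a$, which is $c^{i+j}$. This contradicts $c\notin L$.
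\end{proof}

The case $N=1$ of the following result is Hou's theorem \cite[Theorem~4.6]{Hou2026}, and the proof is a relative version of the descent used there.

\begin{theorem}\label{thm:relative}
Let $N\lhd G$ be $A$-invariant with $G/N$ nilpotent. If $\chi\in\mathcal N_A(G)$, then $\chi^*$ restricts irreducibly to $C\cap N$. In particular, \NL{} holds whenever $C\cap N$ is abelian, and so it holds for all abelian-by-nilpotent groups.
\end{theorem}

\begin{proof}
Let $H\ge CN$ be an $A$-invariant subgroup, and let $\psi\in\Irr_A(H)$ with $(\psi^*)_{C\cap N}$ reducible. We show by induction on $|H|$ that there is an $A$-invariant subgroup $L$ with $N\le L\le H$ and $C\nleq L$ such that $\psi$ vanishes outside the union of the $H$-conjugates of $L$.

By (G2), $\psi_N$ is reducible. Since $H/N$ is nilpotent, $\psi$ is induced from a character of a subgroup containing $N$ that restricts irreducibly to $N$ \cite[Theorem~6.22]{Isaacs1976}. That subgroup is proper, so it lies in a proper normal subgroup of $H$. Hence
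\[
 R=N\langle x\in H\mid\psi(x)\ne0\rangle
\]
is a proper $A$-invariant normal subgroup of $H$. If $C\nleq R$, take $L=R$. If $C\le R$, then $\psi^*=\xi^*$ for some $\xi\in\Irr_A(R)$, and $\psi$ lies over $\xi$ by (G1). The subgroup $L$ given by induction for $(R,\xi)$ works for $\psi$ too, because $\psi$ vanishes outside $R$ and $\psi_R$ is a sum of $H$-conjugates of $\xi$.

Now suppose that $(\chi^*)_{C\cap N}$ is reducible, and take $H=G$. Lemma~\ref{lem:avoid}, applied to $L/N$ in $G/N$, gives $c\in C$ with no conjugate in $L$. Then $\chi(c)=0$, a contradiction. For the last assertion, take $N$ to be the nilpotent residual of $G$.
\end{proof}

\begin{theorem}\label{thm:supersolvable}
If $G$ is supersolvable and $|A|=2$, then \NL{} holds.
\end{theorem}

\begin{proof}
Write $A=\langle a\rangle$. We first show, by induction on $|G|$, that every $\chi\in\Irr_A(G)$ is induced from an $A$-invariant linear character of an $A$-invariant subgroup. We may assume that $\chi$ is faithful and nonlinear. The linear character of $Z=Z(G)$ under $\chi$ is faithful and $A$-invariant, so $a$ centralizes $Z$. Choose a normal subgroup $\langle x\rangle Z/Z$ of $G/Z$ of prime order. The normal subgroups $\langle x\rangle Z$ and $\langle x^a\rangle Z$ either coincide or intersect in $Z$, so $[x,x^a]\in Z$. Thus $a$ fixes this commutator. It also inverts it, and $|G|$ is odd, so $[x,x^a]=1$.

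It follows that $Y=\langle x,x^a\rangle Z$ is an $A$-invariant abelian normal subgroup that is not central. By (G1), $\chi_Y$ has an $A$-invariant linear constituent. Its inertia group is $A$-invariant, and it is proper because $\chi$ is faithful. The Clifford correspondent of $\chi$ is $A$-invariant, and the inductive hypothesis applies to it.

Now let $\chi\in\mathcal N_A(G)$, and write $\chi=\lambda^G$ with $\lambda\in\Irr_A(L)$ linear. Every element of $C$ has a conjugate in $L$, so $C\le L$ by Lemma~\ref{lem:avoid}. By (G2), $\chi^*=\lambda^*=\lambda_C$, which is linear.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $A$ be a finite group, and let $\mathcal X$ be one of the classes in Table~\ref{tab:main}. Consider all coprime actions of $A$ on groups $G\in\mathcal X$.
\begin{enumerate}
\item[(a)] Implication \LN{} holds in all these actions if and only if $A$ satisfies the condition in the column \LN{}. The same is true of the inequality $|\mathcal N_A(G)|\ge|C:C'|$.
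\item[(b)] Implication \NL{} holds in all these actions if and only if $A$ satisfies the condition in the column \NL{}. The same is true of the inequality $|\mathcal N_A(G)|\le|C:C'|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The correspondence is a bijection and $C$ has $|C:C'|$ linear characters, so each implication gives the corresponding inequality.

In (a), the conditions are sufficient by Proposition~\ref{prop:qgroup} and Theorem~\ref{thm:smallclass}. If $A$ does not satisfy the condition, then the metabelian $p$-group of Theorem~\ref{thm:LNfalse} belongs to $\mathcal X$ and violates the inequality.

In (b), the conditions are sufficient by Theorems~\ref{thm:relative} and~\ref{thm:supersolvable}, together with Burnside's theorem \cite[Theorem~3.15]{Isaacs1976} when $A=1$. If $A$ does not satisfy the condition, then Corollary~\ref{cor:ratio} provides a group in $\mathcal X$ that violates the inequality.
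\end{proof}

In particular, Navarro's equivalence and the equality in Kourovka Problem~21.100 hold throughout $\mathcal X$ for exactly the same groups $A$, namely those satisfying both conditions in the row of $\mathcal X$.

\end{document}
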